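\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intinf}{\int_{-\infty}^\infty}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\dd}{\,{\mathrm{d}}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\begin{document}
\title{Linear statistics for zeta zeros, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hughes and Rudnick that a smooth count of the zeros of the Riemann zeta function, on the scale of their mean spacing, has Gaussian low moments. Instead of counting matchings of prime powers, we remove one prime from the explicit formula and obtain a two-term recursion for the moments.
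\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is a short proof of a theorem of Hughes and Rudnick \cite{HR} on the zeros of the Riemann zeta function. We write the nontrivial zeros, repeated according to multiplicity, as $1/2+\ii\gamma$. The Riemann Hypothesis plays no role, and $\gamma$ is allowed to be complex.

Gaussian fluctuations of the zeros go back to Selberg \cite{Sel}, who found them in the remainder term of the zero counting function. Fujii \cite{Fuj} found them in the number of zeros in a short interval at height $T$, provided that the interval is long compared with the mean spacing $2\pi/\log T$.

Hughes and Rudnick work on the scale of the mean spacing itself. Let $f$ be real and even, and suppose that $\widehat f(u)=\intinf f(x)e^{-2\pi\ii xu}\dd x$ lies in $C_c^\infty(\R)$, so that $f$ is entire. Their statistic is
$$
N_f(\tau)=\sum_\gamma f\Bigl(\frac{\log T}{2\pi}(\gamma-\tau)\Bigr).
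$$
To average it, fix a weight $w\geq0$ of integral $1$ whose Fourier transform has compact support, and put
$$
\ave{W}=\intinf W(T+Hx)\,w(x)\dd x .
$$

\begin{theorem}[Hughes and Rudnick]\label{thm:main}
Fix an integer $m\geq1$ and $0<a\leq1$. Take $H=T^a$, and suppose that $\supp\widehat f\subseteq(-2a/m,2a/m)$. If $Z$ is a normal random variable with mean and variance
$$
\mu=\intinf f(x)\dd x,\qquad \sigma^2=\intinf\min(|u|,1)\widehat f(u)^2\dd u,
$$
then $\langle N_f^k\rangle\to\E Z^k$ as $T\to\infty$, for each $1\leq k\leq m$.
\end{theorem}

The statement presupposes that the moments exist (see \eqref{eq:exist} below), and we ask nothing more of $w$. The eigenvalues of a random unitary matrix obey an analogous theorem, and there the higher moments are known not to be Gaussian \cite{HR2}.

The explicit formula reduces the theorem to the moments of a sum $S$ over prime powers. In \cite{HR} one multiplies out $S^k$ and is left with the solutions of $n_1^{\pm1}\cdots n_k^{\pm1}=1$. These are sorted by their signs, the perfect matchings are counted, and the other solutions are classified and bounded, with separate arguments for squares of primes and for higher powers. The later treatments by Rodgers \cite[\S3]{Rod} and by Fazzari, Gerspach and Minelli \cite[\S4]{FGM}, which have further aims, also go through a combinatorial analysis of the diagonal. For the prime sum in Selberg's theorem, Radziwi{\l}{\l} \cite{Rad} assembles the diagonal terms into a product of Bessel functions.

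We never describe the solutions of that equation. We split off the part $S_p$ of $S$ belonging to a single prime $p$, and use only that a power of $p$ cannot be cancelled by other primes. This gives
$$
\langle S^{k+1}\rangle=k\sigma^2\langle S^{k-1}\rangle+O(1/\log T),\qquad 1\leq k<m,
$$
which is the recursion for the Gaussian moments. Odd and even moments, and all the powers of $p$, are handled together. Beyond the explicit formula we need only the estimates of Stirling and Mertens.

Leaving out one summand to obtain an approximate form of the identity $\E\,Yg(Y)=\sigma^2\,\E g'(Y)$, valid for $Y=Z-\mu$, is Stein's idea \cite{Ste}. Stein's method is applied to moments in \cite{BRW}, and Harper \cite{Har} used it to prove the Erd\H os--Kac theorem. The use of the explicit formula, and Lemma~\ref{lem:orth} in the case $u=0$, follow \cite{HR}. The passage from the higher moments of $S$ to those of $N_f$ is only indicated there. We carry it out in full, by the standard device of a majorant with small frequencies.

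\section{Proofs}

Put $L=\log T$. Choose $0<\alpha<2a/m$ with $\supp\widehat f\subseteq[-\alpha,\alpha]$, and put $X=T^\alpha$. Then
\begin{equation}\label{eq:room}
X^{m/2}=HT^{-\delta},\qquad \delta=a-m\alpha/2>0 .
\end{equation}
Throughout, $T$ is large, $p$ is prime, and implied constants depend only on $f$, $w$, $a$ and $m$.

\subsection{The explicit formula}

We quote the classical formula of Riemann, Guinand and Weil (see \cite[\S5.5]{IK} or \cite[Chapter 12]{MV}). If $g\in C_c^\infty(\R)$ and $h(r)=\intinf g(u)e^{\ii ru}\dd u$, then
\begin{multline*}
\sum_\gamma h(\gamma)=h(\ii/2)+h(-\ii/2)+\frac1{2\pi}\intinf h(r)\Omega(r)\dd r\\
-\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n}\bigl(g(\log n)+g(-\log n)\bigr).
\end{multline*}
Here $\Lambda$ is von Mangoldt's function and $\Omega(r)=\operatorname{Re}\frac{\Gamma'}{\Gamma}(\frac14+\frac{\ii r}2)-\log\pi$. By Stirling's formula, $\Omega(r)=\log(2+|r|)+O(1)$.

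\begin{lemma}\label{lem:ef}
Uniformly for real $\tau$,
$$
N_f(\tau)=\mu\,\frac{\log(2+|\tau|)}{L}+S(\tau)+O\Bigl(\frac1L+\frac{\sqrt X}{1+\tau^2}\Bigr),
$$
where
$$
S(\tau)=\sum_{2\leq n\leq X}c(n)(n^{\ii\tau}+n^{-\ii\tau}),\qquad
c(n)=-\frac{\Lambda(n)}{L\sqrt n}\,\widehat f\Bigl(\frac{\log n}L\Bigr).
$$
\end{lemma}

\begin{proof}
Take $g(u)=L^{-1}e^{-\ii\tau u}\widehat f(u/L)$, so that $h(r)=f(\frac L{2\pi}(r-\tau))$. The prime powers contribute $S(\tau)$. Two integrations by parts give $f(z)\ll|z|^{-2}e^{2\pi\alpha|\operatorname{Im}z|}$, whence $h(\pm\ii/2)\ll\sqrt X/(1+\tau^2)$. The remaining term is
$$
\frac1L\intinf f(x)\,\Omega\Bigl(\tau+\frac{2\pi x}L\Bigr)\dd x
=\frac1L\intinf f(x)\bigl(\log(2+|\tau|)+O(1+|x|)\bigr)\dd x,
$$
and $f$ decays rapidly on $\R$.
\end{proof}

Note that $S$ is real, and that $S\ll\sqrt X$ because $c(n)\ll n^{-1/2}$. For fixed $T$, the lemma shows that $N_f(T+Hx)-\mu L^{-1}\log(2+|x|)$ is bounded. So the existence of the first $m$ moments of $N_f$ means precisely that
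\begin{equation}\label{eq:exist}
\intinf\bigl|\mu\log(2+|x|)\bigr|^m w(x)\dd x<\infty .
\end{equation}

\subsection{The mean}

\begin{lemma}\label{lem:orth}
If $r\neq s$ are positive integers with $rs\leq X^m$, and $|u|\leq2L/T$, then
$$
\ave{(r/s)^{\ii\tau}e^{\ii u\tau}}=0 .
$$
\end{lemma}

\begin{proof}
The smaller of $r$ and $s$ is at most $X^{m/2}$, so $|\log(r/s)|\geq\frac12X^{-m/2}$. By \eqref{eq:room}, the frequency $\lambda=u+\log(r/s)$ satisfies $H|\lambda|\geq\frac12T^\delta-2L$. Hence $\langle e^{\ii\lambda\tau}\rangle=e^{\ii\lambda T}\widehat w(-H\lambda/2\pi)$ vanishes for large $T$.
\end{proof}

In particular $\ave S=0$. The first term in Lemma~\ref{lem:ef} is close to $\mu$ unless $|\tau|$ is much smaller or much larger than $T$. To allow for all $\tau$ at once, put $y=L\tau/T$ and
$$
B(\tau)=\frac{\log L}L+\Bigl(\frac{\sin y}y\Bigr)^2+\frac{|\mu|}L\int_0^1\frac{1-\cos ty}t\dd t .
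$$
The integral is nonnegative and equals $\log(1+|y|)+O(1)$.

\begin{lemma}\label{lem:B}
The function $B$ has the following properties.
\begin{enumerate}
\item[(i)] $N_f-\mu-S\ll B+\sqrt X/(1+\tau^2)$ for all real $\tau$.
\item[(ii)] $\langle B^k\rangle\to0$ as $T\to\infty$, for $1\leq k\leq m$.
\item[(iii)] $\ave{BS^q}=\ave B\ave{S^q}$ for even $q$ with $0\leq q\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|y|\leq1$, then $\log(2+|\tau|)\ll L$ and $B\gg1$. If $|y|>1$, then $\log(2+|\tau|)=L+\log|y|+O(\log L)$. In both cases the claim follows from Lemma~\ref{lem:ef}.

(ii) At $\tau=T+Hx$ we have $y=L(1+T^{a-1}x)$. Thus $B\ll1+|\mu|\log(2+|x|)$, and $B\to0$ for each fixed $x\neq-1$. By \eqref{eq:exist}, dominated convergence applies.

(iii) The function $S^q$ is a constant plus a linear combination of the functions $(r/s)^{\ii\tau}$ of Lemma~\ref{lem:orth}. So the identity holds with $\cos ty$ in place of $B$, for $0\leq t\leq2$. Now integrate in $t$, using $(\sin y/y)^2=\int_0^2(1-t/2)\cos ty\dd t$ for the second term of $B$, and Tonelli's theorem for the third.
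\end{proof}

The weight $w$ is bounded, by Fourier inversion, and so
\begin{equation}\label{eq:pole}
\ave{\frac{X^{m/2}}{1+\tau^2}}\ll\frac{X^{m/2}}H=T^{-\delta}.
\end{equation}
Together with (i) and (ii), this already gives $\ave{N_f}\to\mu$.

\subsection{The higher moments}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\leq k\leq m$, and let $q$ be whichever of $k-1$ and $k$ is even. Theorem~\ref{thm:S} below shows that $\ave{S^q}\ll1$ and that $\langle(\mu+S)^k\rangle\to\E Z^k$. Put $D=N_f-\mu-S$. By Lemma~\ref{lem:B}(i) and the bound $S\ll\sqrt X$,
$$
N_f^k-(\mu+S)^k\ll|D|\,|\mu+S|^{k-1}+|D|^k\ll B(1+S^q)+B^k+\frac{X^{m/2}}{1+\tau^2}.
$$
The average of the right side tends to $0$, by Lemma~\ref{lem:B}(ii), (iii) and \eqref{eq:pole}.
\end{proof}

It remains to find the moments of $S$. We begin with the sum that gives the variance.

\begin{proposition}\label{prop:var}
If $m\geq2$, then $2\sum_n c(n)^2=\sigma^2+O(1/L)$.
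\end{proposition}

\begin{proof}
The terms $n=p^j$ with $j\geq2$ contribute $O(L^{-2})$. Mertens' estimate \cite[Theorem 2.7]{MV} says that
$$
A(u):=\frac1L\sum_{p\leq T^u}\frac{\log p}p=u+O(1/L)
$$
uniformly for $u\geq0$. By partial summation, the primes contribute
$$
\int_0^\infty2u\widehat f(u)^2\dd A(u)=\int_0^\infty2u\widehat f(u)^2\dd u+O(1/L).
$$
The last integral is $\sigma^2$, because $\widehat f$ is even and $\alpha<1$.
\end{proof}

\begin{theorem}\label{thm:S}
For $0\leq k\leq m$ we have $\langle S^k\rangle=\E(Z-\mu)^k+O(1/L)$.
\end{theorem}

\begin{proof}
We know this for the moments of order $0$ and $1$. Let $1\leq k<m$, and assume it for all orders up to $k$. Write $S=\sum_{p\leq X}S_p$, where
$$
S_p=\sum_{j\geq1}c(p^j)(p^{\ii j\tau}+p^{-\ii j\tau}),
$$
and let $v_p=2\sum_{j\geq1}c(p^j)^2$ be the constant term of $S_p^2$. Summing geometric series, we find
$$
S_p\ll b_p,\qquad v_p\ll b_p^2,\qquad\text{where } b_p=\frac{\log p}{L\sqrt p}\ll1 .
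$$

Fix $p$ and put $R=S-S_p$. Both $S_p$ and $S_p^2-v_p$ are linear combinations of the $p^{\ii j\tau}$ with $j\neq0$, while $R$ involves only the other primes. Therefore every term of $S_pR^k$, and of $(S_p^2-v_p)R^{k-1}$, is a multiple of some $(r/s)^{\ii\tau}$ in which $rs\leq X^{k+1}$ and $p$ divides $r$ and $s$ to different powers. By Lemma~\ref{lem:orth},
\begin{equation}\label{eq:oneout}
\langle S_pR^k\rangle=\langle(S_p^2-v_p)R^{k-1}\rangle=0 .
\end{equation}

Next substitute $S=R+S_p$, and expand $S^k$ to first order in $S_p$ and $S^{k-1}$ to order zero. Since $R\ll1+|S|$, this gives
$$
S_pS^k-kv_pS^{k-1}=S_pR^k+k(S_p^2-v_p)R^{k-1}+O\bigl(b_p^3(1+|S|)^{k-1}\bigr).
$$
If $q$ is whichever of $k-1$ and $k$ is even, then $(1+|S|)^{k-1}\ll1+S^q$, which has bounded average by the induction hypothesis. We average the last display, apply \eqref{eq:oneout}, and sum over $p$. As $\sum_p b_p^3\ll L^{-3}$, the result is
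$$
\langle S^{k+1}\rangle=k\Bigl(\sum_pv_p\Bigr)\langle S^{k-1}\rangle+O(L^{-3}).
$$
By Proposition~\ref{prop:var} and the induction hypothesis, the right side is
$$
k\sigma^2\,\E(Z-\mu)^{k-1}+O(1/L)=\E(Z-\mu)^{k+1}+O(1/L),
$$
which completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRW} A.D. Barbour, N. Ross and Y. Wen, \emph{Central moment inequalities using Stein's method}, Electron. J. Probab. \textbf{25} (2020), no.~91, 1--21.

\bibitem{FGM} A. Fazzari, M. Gerspach and P. Minelli, \emph{Selberg's central limit theorem weighted by linear statistics of zeta zeros}, arXiv:2507.04150.

\bibitem{Fuj} A. Fujii, \emph{Explicit formulas and oscillations}, in: Emerging Applications of Number Theory, IMA Vol. Math. Appl. \textbf{109}, Springer, 1999, 219--267.

\bibitem{Har} A.J. Harper, \emph{Two new proofs of the Erd\H os--Kac theorem, with bound on the rate of convergence, by Stein's method for distributional approximations}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 95--114.

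\bibitem{HR} C.P. Hughes and Z. Rudnick, \emph{Linear statistics for zeros of Riemann's zeta function}, C. R. Acad. Sci. Paris, Ser. I \textbf{335} (2002), 667--670. We refer to the version arXiv:math/0208220.

\bibitem{HR2} C.P. Hughes and Z. Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{MV} H.L. Montgomery and R.C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Rad} M. Radziwi{\l}{\l}, \emph{Large deviations in Selberg's central limit theorem}, arXiv:1108.5092.

\bibitem{Rod} B. Rodgers, \emph{A central limit theorem for the zeroes of the zeta function}, Int. J. Number Theory \textbf{10} (2014), 483--511; arXiv:1205.0303.

\bibitem{Sel} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

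\bibitem{Ste} C. Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~II, 1972, 583--602.

\end{thebibliography}

\end{document}
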